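\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title[Unitary cyclotomic RCA representations and abaci]{Unitary representations of cyclotomic rational Cherednik algebras and abacus combinatorics}
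\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the unitary irreducible representations in category $\cO$ of the rational Cherednik algebra of $G(\ell,1,n)$ in closed form, for every level $\ell$. First, we show that unitarity is equivalent to a single condition on the rows of the lowest weight. Closed conditions were previously known for $\ell\leq 2$, and an algorithm in general. Second, we read off the support of each unitary representation from its lowest weight and classify the finite-dimensional ones. Third, we express every unitary representation as an explicit alternating sum of standard modules, without cancellation, by sliding the beads of an abacus.
\end{abstract}

\maketitle

\section{Motivation and summary of results}

\subsection{Motivation}
Cherednik asked for which parameters a given irreducible lowest weight representation of a rational Cherednik algebra is unitary. For symmetric groups the answer is a short rule involving one hook length, due to Etingof, Stoica and Griffeth \cite{ES}. For $G(\ell,1,n)$, Griffeth reduced the question to a search for chains of boxes called blocking sequences \cite{Griffeth}. He carried out the search for $\ell\leq 2$, and the outcome for $\ell=2$ is a list of twelve cases. Norton compared that list with the crystals on the level $2$ Fock space, and determined which unitary representations of type $B$ are finite-dimensional and what supports they have \cite{Norton}.

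Norton's study was aimed at two problems for arbitrary $\ell$. One is to find a conceptual description of the unitary representations at Fock space parameters. The other is to find the alcove geometries governing their resolutions by standard modules, and hence their characters. Sums over affine symmetric groups give these characters for $S_n$ and for particular families in higher level \cite{BNS1}, including those attached to unitary representations of cyclotomic Hecke algebras at roots of unity \cite{BNS2}. For a general unitary representation, Fishel, Griffeth and Manosalva express the coefficients through sums of products of Littlewood--Richardson numbers \cite{FGM}.

We solve the first problem, for all real parameters. We solve the second at the level of characters, by listing the standard modules that occur and their signs. We do not construct complexes, and we do not treat the exceptional reflection groups.

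\subsection{The unitary representations}
The rational Cherednik algebra $H$ of $W=G(\ell,1,n)$ depends on a real number $c$ and a real sequence $(p_k)_{k\in\ZZ}$ with $p_{k+\ell}=p_k+1$; see Section \ref{sec:algebra}. \emph{We assume that $c>0$.} Remark \ref{other c} deals with $c\leq 0$. The irreducible representations $L(\ula)$ in category $\cO$ are labeled by the $\ell$-partitions $\ula=(\la^1,\dots,\la^\ell)$ of $n$.

Extend $\ula$ to a periodic sequence by setting $\la^{k+\ell}=\la^k$. The \emph{value} of a box $b$ of $\la^k$ and the \emph{floor} of $\la^k$ are
\[
a(b)=p_k+c\,\ct(b),\qquad f_k=p_k-c\cdot\#\{\text{rows of }\la^k\},
\]
where $\ct(b)$ is the column index of $b$ minus its row index. So $f_k$ is the value of the lowest addable box. Rows are always nonempty, and the value of a row is the value of its last box.

The \emph{target} of a row of $\la^k$ of value $a$ is the least $t>k$ with $f_t\leq a$, where for a row of length $1$ we skip the indices $t\equiv k \bmod \ell$. A row need not have a target. If it has one, then $t\leq k+\ell$, because $f_{t-\ell}=f_t-1$.

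\begin{theorem}\label{Main1}
The representation $L(\ula)$ is unitary if and only if the following holds.
\begin{itemize}
\item[(U)] Whenever a row of $\la^k$ has a target $t$, the floor $f_t$ is the value of a row of $\la^k$ of the same length.
\end{itemize}
\end{theorem}

Fock space parameters are those with $c=1/e$ for an integer $e\geq 2$ and $ep_k\in\ZZ$ for all $k$. For example, the parameter $(e,(0,s))$ of \cite{Norton} is $\ell=2$, $p_1=0$, $p_2=1-s/e$. At such parameters, unitarity is decided by comparing removable boxes with addable boxes, much as the crystal operators are.

\begin{corollary}\label{Fock}
At Fock space parameters, $L(\ula)$ is unitary if and only if for each $k$ and each removable box $b$ of $\la^k$, the first of the numbers $f_{k+1},\dots,f_{k+\ell}$ that is at most $a(b)$, if there is one, is equal to $a(b)$.
\end{corollary}

Our proof does not use the classification in \cite{Griffeth}, but it owes its method to that paper. We work with weight vectors for the Dunkl--Opdam subalgebra, indexed by periodic tableaux in the tradition of \cite{Cherednik}, \cite{SuzukiVazirani}. Griffeth's criterion for this subalgebra to be diagonalizable also compares removable and addable boxes. The new point is that under (U) a single relation for each row accounts for all blocking sequences (Lemma \ref{key}).

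\subsection{Supports and the finite-dimensional unitary representations}
Assume (U), and consider a row of value $a$ with target $t$. Then $a\in f_t+c\ZZ_{\geq0}$. If $a\geq p_t$, we say that the row \emph{stops at $t$}. Otherwise $\la^t$ has a unique row whose first box has value $a+c$, and we call it the \emph{successor} of the given row. Taking successors repeatedly produces a chain of rows. We call the initial row \emph{bounded} if the chain reaches a row that stops, \emph{free} if it reaches a row with no target, and \emph{cyclic} if it is infinite. Let $n_0$ be the number of boxes in the bounded rows of $\la^1,\dots,\la^\ell$.

Let $X(n',m)\subseteq\CC^n$ be the union of the $W$-orbits of the points whose first $n'$ coordinates vanish and whose next $em$ coordinates form $m$ groups of $e$ equal numbers. Here $e$ is the denominator of $c$, and we only allow $m=0$ if $c$ is irrational or an integer.

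\begin{theorem}\label{Main2}
Let $L(\ula)$ be unitary.
\begin{enumerate}
\item If no row is cyclic, the support of $L(\ula)$ is $X(n_0,0)$.
\item If some row is cyclic, then $c=1/e$ for an integer $e\geq2$, we have $n-n_0=em$ for an integer $m$, and the support is $X(n_0,m)$.
\item $L(\ula)$ is finite-dimensional if and only if the last row of every nonempty component is bounded. In that case $\la^1,\dots,\la^\ell$ have at most $\ell-1$ removable boxes in total.
\end{enumerate}
\end{theorem}

At Fock space parameters, a representation with support $X(n',m)$ has depth $m$ in the $\mathfrak{sl}_\infty$-crystal and depth $n-n'-em$ in the $\widehat{\mathfrak{sl}}_e$-crystal \cite{ShanVasserot}, \cite{Losev}. Thus Theorem \ref{Main2} computes both depths and shows that one of them is always zero, as Norton observed for $\ell=2$. A bipartition with one removable box is a single rectangle, so (3) explains the rectangles found in \cite{Norton} (see also \cite{Montarani}). For $\ell>2$ other shapes occur (Example \ref{staircase}).

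\subsection{Characters of unitary representations}\label{sec:intro char}
Give each component of an $\ell$-partition $\umu$ infinitely many columns, almost all empty. If the $m$-th column of $\mu^k$ has $h$ boxes, its \emph{bead} is the number $p_k+c(m-1-h)$. These are the $\beta$-numbers of an abacus with one runner for each $k\in\ZZ$.

Let $L(\ula)$ be unitary. The \emph{exit} of an empty column of $\la^k$ is $k$. For a nonempty column, follow the chain of the row containing its lowest box. The exit is the index at which this chain stops, or $\infty$ if it does not stop. For $a\in\RR$, cut $\ZZ$ immediately after the exit of every column of $\ula$ with bead $a$. We call the resulting intervals the \emph{rooms at level $a$}. For any $\umu$, a column of $\mu^k$ with bead $a$ is said to lie in the room at level $a$ that contains $k$.

Let $\cR(\ula)$ be the set of $\ell$-partitions $\umu$ of $n$ such that
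\begin{itemize}
\item the $n$ boxes of $\umu$ and those of $\ula$ have the same multiset of values modulo $1$, and
\item every room contains as many columns of $\umu$ as of $\ula$.
\end{itemize}
In other words, $\umu$ has the same residues as $\ula$ and is obtained by sliding beads inside their rooms. We will see that a room contains at most one column of $\ula$. Matching columns in the same room therefore defines a permutation of $(\ZZ/\ell\ZZ)\times\ZZ_{\geq1}$ that moves finitely many elements. Write $\sgn(\umu)$ for its sign.

\begin{theorem}\label{Main3}
If $L(\ula)$ is unitary, then in the Grothendieck group of $\cO$,
\[
[L(\ula)]=\sum_{\umu\in\cR(\ula)}\sgn(\umu)\,[\Delta(\umu)].
\]
\end{theorem}

For $\ell=1$ and $c=1/e$ this is the sum over the affine symmetric group permuting the nonempty columns of $\la$, as in \cite{BNS1}. In higher level the rooms can mix finite and affine permutations (Example \ref{mixed}). The proof uses nonintersecting paths \cite{GV}, which were applied to ladder representations in \cite{LM} and to periodic families in \cite{GK}. Our paths move on a forest whose vertices are the rooms.


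\section{Background and notation}

\subsection{The algebra and its category $\cO$}\label{sec:algebra}
Let $\zeta=\exp(2\pi\sqrt{-1}/\ell)$. The group $W$ is generated by the transpositions $s_{ij}$ and commuting elements $\xi_1,\dots,\xi_n$ of order $\ell$. Put $s_i=s_{i,i+1}$. Let $\eps_{i,k}\in\CC W$ be the projection onto the $\zeta^k$-eigenspace of $\xi_i$, and put $\pi_{ij}=\sum_k\eps_{i,k}\eps_{j,k}$. Sums over $k$ involving these idempotents run from $1$ to $\ell$.

The algebra $H$ of \cite{EG} is generated by $W$, commuting elements $x_1,\dots,x_n$, and commuting elements $y_1,\dots,y_n$. Conjugation by a permutation permutes the indices. Conjugation by $\xi_i$ multiplies $x_i$ by $\zeta$ and $y_i$ by $\zeta^{-1}$, and fixes the other variables. The remaining relations are
\begin{equation}\label{relations}
\begin{aligned}
{}[y_i,x_j]&=c\,s_{ij}\sum_k\eps_{i,k+1}\eps_{j,k}\qquad(i\neq j),\\
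[y_i,x_i]&=\sum_k(p_{k+1}-p_k)\eps_{i,k}-c\sum_{j\neq i}s_{ij}\pi_{ij}.
\end{aligned}
\end{equation}
Our $y_i$ are the usual ones divided by $\ell$, which has no effect on unitarity.

The irreducible $W$-module $\ula$ has Young's orthogonal basis, indexed by standard tableaux. If $i$ occupies the box $b$ of $\la^k$, then $\xi_i$ acts by $\zeta^k$ and $\sum_{j<i}s_{ij}\pi_{ij}$ acts by $\ct(b)$. The standard module $\Delta(\ula)=\CC[x_1,\dots,x_n]\otimes\ula$ is induced from $\ula$ with the $y_i$ acting by zero, and $L(\ula)$ is its irreducible quotient. The classes of the standard modules form a basis of the Grothendieck group of $\cO$ \cite{GGOR}.

Let $*$ be the antilinear anti-involution with $x_i^*=y_i$ and $w^*=w^{-1}$. A module is \emph{unitary} if it has a positive definite Hermitian form for which $h^*$ is adjoint to $h$ for all $h\in H$. A nonzero unitary quotient of $\Delta(\ula)$ is $L(\ula)$, since a proper submodule is orthogonal to the generating subspace $\ula$.

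\subsection{The Dunkl--Opdam subalgebra}
Put $\omega=s_1s_2\cdots s_{n-1}$ and
\[
u_i=\sum_kp_k\eps_{i,k}-x_iy_i+c\sum_{j<i}s_{ij}\pi_{ij},\qquad \Phi=x_1\omega,\qquad\Psi=\Phi^*=\omega^{-1}y_1 .
\]
The $u_i$ are fixed by $*$, and they commute with each other and with the $\xi_j$ \cite{DO}. Also $s_i$ commutes with $u_j$ for $j\neq i,i+1$, and \eqref{relations} gives
\begin{equation}\label{rotate}
u_{i+1}\Phi=\Phi u_i\quad(i<n),\qquad u_1\Phi=\Phi(u_n-\eps_{n,\ell}).
\end{equation}
We will build modules with a version of the presentation in \cite{Webster}.

\begin{lemma}\label{presentation}
The following relations hold in $H$, for all indices for which they make sense.
\begin{itemize}
\item[(R1)] $u_{i+1}s_i-s_iu_i=c\,\pi_{i,i+1}$.
\item[(R2)] $\Phi s_i=s_{i+1}\Phi$, \ $\Phi\xi_i=\xi_{i+1}\Phi$, \ $\zeta\Phi\xi_n=\xi_1\Phi$, \ $\Phi^2s_{n-1}=s_1\Phi^2$, and the relations for $\Psi$ obtained from these by applying $*$.
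\item[(R3)] $\Phi\Psi=\sum_kp_k\eps_{1,k}-u_1$ and $\Psi\Phi=\sum_kp_{k+1}\eps_{n,k}-u_n$.
\item[(R4)] $\Psi s_1\Phi-\Phi s_{n-1}\Psi=c\sum_k\eps_{1,k+1}\eps_{n,k}$.
\end{itemize}
Conversely, operators $u_i,\Phi,\Psi$ on a $W$-module that satisfy (R1)--(R4) come from an action of $H$.
\end{lemma}

\begin{proof}
Put $x_1=\Phi\omega^{-1}$ and $y_1=\omega\Psi$. The first three relations in (R2) say that $x_1$ commutes with $s_i$ and $\xi_i$ for $i\geq2$, and that $\xi_1x_1=\zeta x_1\xi_1$. So the conjugates $x_i=s_{1i}x_1s_{1i}$ transform correctly under $W$. Since $\Phi^2=x_1x_2\omega^2$ and $\omega^2s_{n-1}=s_1\omega^2$, the fourth relation says that $x_1x_2=x_2x_1$. The same applies to the $y_i$.

By induction on $i$, (R1) and the first relation in (R3) are equivalent to the formulas defining the $u_i$. As $\Psi\Phi=y_nx_n$, the second relation in (R3) is then the formula for $[y_n,x_n]$. Finally, the left side of (R4) equals $\omega^{-1}[y_1,x_2]s_1\omega$, so (R4) is the formula for $[y_1,x_2]$. The other relations \eqref{relations} are conjugate to these two.
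\end{proof}

\subsection{Weights as periodic words}
A \emph{weight vector} is a nonzero $v$ with $\xi_iv=\zeta^{k_i}v$ and $u_iv=a_iv$ for all $i$, where $1\leq k_i\leq\ell$. We record its weight as a doubly infinite \emph{word}. The word contains symbols $w_k$ for $k\in\ZZ$, in increasing order, called \emph{walls}. The stretch between $w_k$ and $w_{k+1}$ is \emph{sector} $k$. For $1\leq k\leq\ell$, sector $k$ lists the numbers $a_i$ with $k_i=k$, in order of increasing label $i$. In general, sector $k+\ell$ is sector $k$ with $1$ added to each entry. Changes to a word are always made in all periods at once.

If $k_i\neq k_{i+1}$, then $s_iv$ is a weight vector with the same word. So we may choose the labels as we please, provided they increase along each sector.

\begin{lemma}\label{moves}
The word of a weight vector in a unitary module $L$ has the following properties.
\begin{enumerate}
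\item Adjacent numbers differ by at least $c$. If they differ by more, exchanging them gives another word of $L$.
\item A number immediately before $w_j$ is at most $p_j$. If it is smaller, moving it across $w_j$ gives another word of $L$.
\item Neither $(a,a+c,a)$ nor $(p_j,w_j,p_j)$ occurs as three consecutive entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a weight vector of norm $1$ with the given word.

(1) Give the two numbers the labels $i,i+1$, and put $\delta=a_{i+1}-a_i$. By (R1), $\delta\langle s_iv,v\rangle=c$, so $|\delta|\geq c$. The vector $(s_i-c/\delta)v$ has squared norm $1-c^2/\delta^2$, and it has the exchanged weight.

(2) Give the number $a$ the label $n$. By (R3), $\|\Phi v\|^2=p_j-a$. Now use \eqref{rotate}.

(3) In the first case, give the three numbers consecutive labels. The proof of (1) shows that $s_iv=v$ and $s_{i+1}v=-v$, contradicting the braid relation. In the second case, the two numbers are not copies of one entry in different periods, as they are equal. So we may label them $n$ and $1$. Then $\Phi v=\Psi v=0$ by (R3), contradicting (R4).
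\end{proof}


\section{Floors determine the unitary irreducible representations}

Here we prove Theorem \ref{Main1}. If (U) fails, we push part of a column forward until it violates Lemma \ref{moves}. If (U) holds, we write down an orthonormal basis of $L(\ula)$.

\subsection{The condition is necessary}

\begin{proposition}\label{necessary}
If $L(\ula)$ is unitary, then (U) holds.
\end{proposition}

\begin{proof}
Suppose that (U) fails for a row of $\la^k$ with value $a$ and target $t$. Let $S$ be the vertical strip formed by the last boxes of this row and of the lower rows of the same length. Its values are $a,a-c,\dots$, and none of them equals $f_t$.

Choose a standard tableau in which $S$ comes last within $\la^k$ and the first column comes first within $\la^t$. These demands are compatible: if $t=k+\ell$, the row has length at least $2$. The corresponding vector of $\ula\subseteq L(\ula)$ is a weight vector whose sector $j$ lists the values of $\la^j$.

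For $k<j<t$ we have $f_j>a$. Hence $p_j>a$, and all values in $\la^j$ exceed $a+c$. By Lemma \ref{moves} we may move the entries of $S$ forward, lowest first, until the word contains the consecutive entries
\[
\underbrace{a,\ a-c,\ \dots}_{S},\ \ w_t,\ \ \underbrace{p_t,\ p_t-c,\ \dots,\ f_t+c}_{\text{first column of }\la^t}.
\]
Next, move the entries of $S$ that are smaller than $f_t$ past the wall and the column. The entry before $w_t$ is now a value $a'>f_t$ of $S$.

By Lemma \ref{moves}(2), $a'\leq p_t$, so the column is nonempty. By (3), $a'\neq p_t$. Move $a'$ across the wall, and then forward until it meets the first column entry $a''\leq a'+c$. This entry exists because $f_t<a'$, and it satisfies $a''>a'$. By (1), $a''=a'+c$. Since $a'>f_t$, the column continues with the entry $a'$. This contradicts (3).
\end{proof}

\subsection{Admissible arrangements}
From now on we assume (U). The \emph{shift} sends $w_k$ to $w_{k+\ell}$ and each box of $\la^k$ to the corresponding box of $\la^{k+\ell}$. An \emph{arrangement} is a shift-invariant total order $\prec$ on the walls and the boxes of all the $\la^k$, in which the walls appear in increasing order and every box lies in some sector.

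Suppose that $b$ is the last box of a row with target $t$. Let $\gamma(b)$ be $w_t$ if the row stops, and the first box of its successor otherwise. An arrangement is \emph{admissible} if
\begin{itemize}
\item[(A1)] the boxes of $\la^k$ come after $w_k$ and increase along rows and down columns, and
\item[(A2)] $b\prec\gamma(b)$ whenever $\gamma(b)$ is defined.
\end{itemize}
It is \emph{initial} if (A1) holds and each $\la^k$ lies in sector $k$. Initial arrangements are admissible.

\begin{lemma}\label{key}
Let $k<j$ and let $b$ be a box of $\la^k$. Suppose that either $y=w_j$ and $a(b)\geq p_j$, or $y$ is a box of $\la^j$ and $a(b)\geq a(y)-c$. In every admissible arrangement:
\begin{enumerate}
\item $b\prec y$;
\item if $b$ and $y$ are adjacent, the assumed inequality is an equality;
\item if $y$ is a box with $a(y)=a(b)$, at least two elements lie between $b$ and $y$.
\end{enumerate}
\end{lemma}

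\begin{proof}
We use induction on $j-k$. Note that $a(b)\geq f_j$. Note also that, by (A1), a box in the first column weakly precedes every box of its component of equal or smaller content.

\emph{Case (i): the row of $b$ has length $1$ and $j\equiv k\bmod\ell$.} Then $a(b)\leq p_k<p_j$, so $y$ is a box. The copy $b^+$ of $b$ in $\la^j$ has $a(b^+)>a(y)-c$, so $\ct(y)\leq\ct(b^+)$ and $b^+\preceq y$. A wall lies between $b$ and $b^+$, and $b^+\neq y$ if $a(y)=a(b)$. All three claims follow.

\emph{Case (ii): otherwise.} The row of $b$ has a target $t\leq j$. Let $b'$ be its last box and put $\gamma=\gamma(b')$. We claim that
\[
b\preceq b'\prec\gamma\preceq y.
\]
Only the last relation needs proof. If $\gamma=w_t$, then $\gamma\preceq w_j\preceq y$. If $\gamma$ is a box, then $a(\gamma)\geq a(b)+c$. For $t<j$ we apply the inductive hypothesis to $\gamma$ and $y$. For $t=j$ we have $a(b)<p_j$, so $y$ is a box with $\ct(y)\leq\ct(\gamma)$. This proves (1).

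If $b$ and $y$ are adjacent, then $b=b'$, $y=\gamma$ and $t=j$. This gives (2) when $y$ is a box. Suppose $y=w_j$ and $a(b)>p_j$. By (U) there is a box $b^-$ directly below $b$, and $a(b^-)\geq p_j$. Then $b\prec b^-\prec w_j$ by (1), a contradiction.

In (3) we have $\gamma\neq y$. Suppose that $\gamma$ is the only element between $b$ and $y$, so that $b=b'$. If $t<j$, then $\gamma$ is not adjacent to $y$: for $\gamma=w_t$ the wall $w_j$ intervenes, and for a box we use (2) inductively. If $t=j$, then $a(b)=a(y)>f_j$, so by (U) there is a box $b^-$ directly below $b$. By (1) it lies between $b$ and $y$, and it differs from $\gamma$. Both cases are contradictory.
\end{proof}

\begin{lemma}\label{local}
Every admissible arrangement has the following properties.
\begin{enumerate}
\item The values of two adjacent boxes differ by at least $c$. Exchanging the boxes preserves admissibility if and only if they differ by more than $c$.
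\item A box $b$ adjacent to $w_j$, on either side, has $a(b)\leq p_j$. Exchanging them preserves admissibility if and only if $a(b)<p_j$.
\item At least two elements lie between any two boxes of equal value.
\item It is joined to an initial arrangement by exchanges that preserve admissibility.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair \emph{forced} if it consists of a box of $\la^k$ and a wall $w_j$ with $j\leq k$, or of two boxes of one component with one weakly southeast of the other, or if it is a pair as in Lemma \ref{key}. The pairs in (A1) and (A2) are forced. So by Lemma \ref{key}(1), an arrangement is admissible exactly when it orders each forced pair as the initial arrangements do.

An adjacent forced pair satisfies the inequality in (1) or (2) with equality, by (A1) and Lemma \ref{key}(2). A pair that is not forced satisfies it strictly, by definition. This proves (1) and (2). Part (3) follows from (A1) for boxes in one component, and from Lemma \ref{key}(3) otherwise.

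For (4), fix an initial arrangement. Up to shift, finitely many pairs are inverted relative to it. If there are any, then some adjacent pair is inverted. That pair is not forced, and exchanging it lowers the number of inversions.
\end{proof}

\subsection{The condition is sufficient}
Let $M$ be the vector space with orthonormal basis $v_C$, where $C$ is an admissible arrangement together with a labeling of the $n$ shift orbits of boxes by $1,\dots,n$ that increases along each sector. Let $k_i$ and $a_i$ be the sector and the value of the box labeled $i$ in sectors $1,\dots,\ell$. Define
\begin{gather*}
\xi_iv_C=\zeta^{k_i}v_C,\qquad u_iv_C=a_iv_C,\\
s_iv_C=\begin{cases}v_{s_iC}&\text{if }k_i\neq k_{i+1},\\[2pt]
\dfrac{c}{\delta}\,v_C+\sqrt{1-c^2/\delta^2}\;v_{s_iC}&\text{if }k_i=k_{i+1},\text{ where }\delta=a_{i+1}-a_i,\end{cases}\\
\Phi v_C=\sqrt{p_{k_n+1}-a_n}\;v_{\Phi C},\qquad \Psi v_C=\sqrt{p_{k_1}-a_1}\;v_{\Psi C}.
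\end{gather*}
Here $s_iC$ is obtained by exchanging the labels $i$ and $i+1$, and also the positions of the two boxes if they share a sector. To obtain $\Phi C$, move box $n$ across the wall that follows it, label it $1$, and raise the other labels by one. The move $C\mapsto\Psi C$ is inverse to this one. By Lemma \ref{local} each square root is real, and it vanishes exactly when the new arrangement is not admissible. Such terms are omitted.

\begin{proposition}\label{sufficient}
These formulas make $M$ a unitary $H$-module isomorphic to $L(\ula)$.
\end{proposition}

\begin{proof}
The operators $u_i$ and $s_i$ are self-adjoint, the $\xi_i$ are unitary, and $\Psi$ is adjoint to $\Phi$.

\emph{The relations of $W$.} These are immediate, except for the braid relation when the boxes $i,i+1,i+2$ share a sector. We claim that their values then differ pairwise by at least $c$. If one of the two adjacent exchanges is admissible, it makes the outer boxes adjacent, and Lemma \ref{local}(1) applies. Otherwise the outer values differ by $0$ or $2c$, and Lemma \ref{local}(3) excludes $0$. For three such values, our formulas on the span of all six orderings are Young's orthogonal form, which satisfies the braid relation. The orderings reachable from $C$ span a subrepresentation of it.

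\emph{Relations (R1)--(R3).} These can be read off from the definitions. For $\Phi^2s_{n-1}=s_1\Phi^2$, observe that $\Phi^2$ moves the boxes $n-1$ and $n$ across one wall each and labels them $1$ and $2$. Its coefficient is symmetric in the two boxes, and they share a sector afterwards if and only if they did before.

\emph{Relation (R4).} Suppose that $k_1\not\equiv k_n+1\bmod\ell$. Then both $\Psi s_1\Phi$ and $\Phi s_{n-1}\Psi$ move box $n$ forward and box $1$ backward across a wall and exchange their labels, with the same coefficient.

Otherwise $C$ contains consecutive elements $(b,w_j,b')$ with $b$ labeled $n$ and $b'$ labeled $1$. Put $\alpha=p_j-a(b)$, $\alpha'=p_j-a(b')$ and $\delta=\alpha-\alpha'$. By Lemma \ref{local}(3), $\delta\neq0$. Let $C'$ be obtained by replacing these elements with $(b',w_j,b)$ and exchanging their labels. Then
\[
\Psi s_1\Phi v_C=\frac{c\alpha}{\delta}v_C+\beta v_{C'},\qquad \Phi s_{n-1}\Psi v_C=\frac{c\alpha'}{\delta}v_C+\beta v_{C'},
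\]
where $\beta=\sqrt{\alpha\alpha'(1-c^2/\delta^2)}$. This remains true when $\alpha$ or $\alpha'$ is zero. The difference is $cv_C$, as required.

By Lemma \ref{presentation}, $M$ is a unitary $H$-module. The initial arrangements span the $W$-module $\ula$ in Young's orthogonal form. This subspace is killed by $\Psi$, hence by all $y_i$, and it generates $M$ by Lemma \ref{local}(4). So $M$ is a unitary quotient of $\Delta(\ula)$.
\end{proof}

Propositions \ref{necessary} and \ref{sufficient} together prove Theorem \ref{Main1}.

\begin{proof}[Proof of Corollary \ref{Fock}]
Assume (U). Let $b$ be a removable box of $\la^k$, and let $j\leq k+\ell$ be the first index after $k$ with $f_j\leq a(b)$. The row of $b$ is the lowest of its length, so $f_j=a(b)$ if $j$ is its target. Otherwise the row has length $1$ and $j=k+\ell$, and then $f_j=f_k+1>f_k+c=a(b)$, which is absurd.

Conversely, assume the condition in the corollary, and take a row of value $a$ with target $t$. Let $b$ be the last box of the lowest row of the same length in its component. The floors between this component and $t$ exceed $a\geq a(b)$, so the condition gives $a(b)\leq f_t\leq a$. Every element of $c\ZZ$ in this range is the value of a row of that length.
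\end{proof}

\begin{example}
Let $\ell=1$ and $p_k=k$. Suppose that $\la\neq(1^n)$ has $r$ rows, of which $m$ have the maximal length $\la_1$. Then (U) says that $1-cr>c(\la_1-1)$, or that $1-cr=c(\la_1-i)$ for some $1\leq i\leq m$. In terms of the largest hook length $h=\la_1+r-1$, either $c<1/h$ or $c\in\{1/h,\dots,1/(h-m+1)\}$. This is the rule of \cite{ES}.
\end{example}

\begin{remark}\label{other c}
Sending $s_{ij}$ to $-s_{ij}$ replaces $c$ by $-c$ and transposes each component, which reduces $c<0$ to $c>0$. For $c=0$, the algebra $H$ is a wreath product of the rank one algebra. There the squared norms in the standard module of lowest weight $\zeta^k$ are the products $\prod_{j=k+1}^{k+d}(p_j-p_k)$, so Theorem \ref{Main1} holds as stated.

For $n\geq3$, a rational Cherednik algebra of $G(\ell,d,n)$ embeds in one of $W$, by assigning the parameter zero to the other reflections. Then $\Delta(\ula)$ restricts to an orthogonal sum of standard modules that $W$ permutes transitively. So Theorem \ref{Main1} also decides unitarity for these groups.
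\end{remark}


\section{Supports of the unitary representations}

We first describe how the three kinds of rows are placed. Theorem \ref{Main2} then follows by measuring how far the boxes can move.

\subsection{Bounded, free and cyclic rows}
If a row of $\la^k$ has target $t$, then by (U) and the definition of the target,
\begin{equation}\label{nearest}
f_k<f_t,\qquad\text{and}\qquad f_t<f_j\quad\text{for }k<j<t.
\end{equation}
Call $k$ \emph{low} if $f_k<f_j$ for all $j>k$. Low indices exist because $f_j\to\infty$, and they form a set stable under adding $\pm\ell$. A row with no target lies in a low component.

The \emph{altitude} of a row is the number of rows below it in its component. The successor of a row of value $a$ and target $t$ has altitude $(a-f_t)/c$. By (U), this is at most the altitude of the original row. Equality holds exactly when the row of value $f_t$ is the last one in its component.

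\begin{lemma}\label{rows}
\begin{enumerate}
\item A row above a bounded row is bounded.
\item Suppose that some row is cyclic. Then $c=1/e$ for an integer $e\geq2$, and no row is free. The chain of any cyclic row reaches the shift of that row after passing through exactly $e$ boxes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\rho$ lie above the bounded row $\rho'$ in $\la^k$, and use induction on the length of the chain of $\rho'$. If $t'$ is the target of $\rho'$, then $\rho$ has a target $t\leq t'$. If $t=t'$, then either $\rho$ stops, or its successor lies above that of $\rho'$, and we are done.

Let $t<t'$. For $k<j<t'$ we have $f_j>f_{t'}$ and $t'-j<\ell$. So every row of $\la^j$ has a target at most $t'$, and this target is not $t'$ by \eqref{nearest}. The chain of $\rho$ therefore stays in components before $t'$ and never reaches a row with no target. It must stop.

(2) By \eqref{nearest}, the components visited by an infinite chain are exactly the low ones from its starting point onward. The altitude along the chain is eventually constant. By periodicity, for any consecutive low indices $k<k'$, the last row of $\la^k$ therefore has value $f_{k'}$ and target $k'$. Its length is $(f_{k'}-f_k)/c$.

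Summing these lengths over one period shows that $1/c$ is an integer $e$. If $e=1$, a row of length $1$ would have target $k+\ell$, which is a skipped index. All rows of low components have targets, since the last ones do. Hence no row is free.

Finally, any cyclic row lies in a low component $k$ and has target $k'$. By (U) it has the same length as the last row of $\la^k$, and its successor has the same altitude. This gives the last claim.
\end{proof}

Call a box bounded if its row is bounded. In an admissible arrangement, a bounded box of $\la^k$ lies between $w_k$ and the wall at which its chain stops. By Lemma \ref{rows}(1), no condition in (A1) or (A2) requires an unbounded box to precede a wall or a bounded box.

\subsection{Proof of Theorem \ref{Main2}}
The support of an irreducible representation in $\cO$ is always of the form $X(n',m')$; this follows from \cite{BE} and \cite{BEG}, see \cite{ShanVasserot} or \cite{Losev}. This set has dimension $n-n'-m'(e-1)$, or $n-n'$ when $m'=0$. Moreover, $n-n'$ is the largest $r$ for which
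\[
Y_r=x_{n-r+1}\cdots x_n=\omega^{-r}\Phi^r
\]
does not act nilpotently. We compute with the basis $v_C$.

\emph{Step 1: $n'=n_0$.} The operator $\Phi^r$ advances $r$ different orbits of boxes by one sector each, and $W$ does not change the sector of any box. So in each term of $Y_r^Nv_C$, the total advance is $rN$ and each orbit has advanced by at most $N$. For $r>n-n_0$ and $N$ large this is impossible. Hence $Y_r$ is nilpotent.

Now let $r=n-n_0>0$. By Lemma \ref{rows}(1), there is an initial $C$ whose bounded boxes have the labels $1,\dots,n_0$. Expand $Y_r^Nv_C$ using a reduced word for $\omega^{-r}$, which has length $rn_0$. Consider the terms in which every unbounded box has advanced by $N$ sectors and again has a label greater than $n_0$.

In such a term, each factor $\Phi^r$ must move precisely the unbounded boxes, giving them the labels $1,\dots,r$. Each of the next $rn_0$ simple transpositions must then carry an unbounded box past a bounded one in the labeling. So there is exactly one such term. Each of its moves either changes only labels, or takes an unbounded box forward past a wall or a bounded box. All these moves preserve admissibility, so the coefficient is nonzero. Hence $Y_r$ is not nilpotent, and $n'=n_0$.

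\emph{Step 2: the dimension.} The polynomial degree of $v_C$ is the total number of sectors by which its $n$ orbits of boxes have advanced. So the number of $C$ of degree at most $N$ grows like $N^d$, where $d$ is the dimension of the support.

Suppose that no row is cyclic. Form a directed graph on the orbits of unbounded boxes, with an arrow from each box $b$ to its right neighbor, to its lower neighbor, and to $\gamma(b)$, when these exist. Altitude never increases along an arrow, and it decreases along a downward one. A directed cycle would therefore give a cyclic row. So we can number the orbits $1,\dots,r$, where $r=n-n_0$, in such a way that arrows increase the number.

For any $0<d_1<\dots<d_r$, start from an initial arrangement and advance the $i$-th orbit by $d_i$ sectors. The result is admissible. Hence $d\geq n-n_0$, which forces $m'=0$ and proves (1).

Suppose that some row is cyclic. By Lemma \ref{rows}(2), the unbounded orbits fall into $m=(n-n_0)/e$ groups, one for each chain. By (A1) and (A2), the advances within a group differ by a bounded amount. Hence $d\leq m$. But $d=em-m'(e-1)$ with $m'\leq m$, so $m'=m$. This proves (2).

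\emph{Step 3: the finite-dimensional case.} By (1) and (2), $L(\ula)$ is finite-dimensional exactly when $n_0=n$. Lemma \ref{rows}(1) now gives the first claim of (3).

Assume $n_0=n$. Send each removable box to the target $t$ of its row. The box has value $f_t$, and by \eqref{nearest} it lies in the last component before $t$ with a smaller floor. So this map is injective, and it commutes with the shift. It remains to see that it is not onto $\ZZ$.

If it were, then for all consecutive low indices $k<k'$, some row of $\la^k$ would have value $f_{k'}$ and target $k'$. It would be the last row, since a lower one could have no target. The last rows of the low components would then form an infinite chain, a contradiction. \qed

\begin{example}\label{staircase}
Let $\la$ be any partition with $\ell-1$ removable boxes, and let $\ula=(\la,\emptyset,\dots,\emptyset)$. Take $p_2>p_3>\dots>p_\ell$ to be the values of these boxes. Then (U) holds and every row stops. So $L(\ula)$ is unitary and finite-dimensional, and the bound in Theorem \ref{Main2}(3) is sharp.

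For instance, let $\ell=3$, $\la=(2,1)$ and $(p_1,p_2,p_3)=(0,c,-c)$. Only the box in the second row can leave its sector, and it can advance once. The Hilbert series of $L(\ula)$ is $2+3q$.
\end{example}


\section{Sliding beads inside rooms computes the characters}

In this section we prove Theorem \ref{Main3}. We write both sides as sums over tableaux, and then identify each of them with the same signed sum over families of paths.

\subsection{Rooms}

\begin{lemma}\label{exits}
Let a column of $\la^k$ have bead $g$ and exit $\tau$.
\begin{enumerate}
\item We have $g<f_j$ for all integers $j$ with $k<j\leq\tau$.
\item If $\tau$ is finite, then $g\in p_\tau+c\ZZ$, and some column has bead $g+c$ and exit $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear for an empty column. Otherwise the lowest box of the column has value $g+c$. Its row is the lowest of its length, and has value $a\geq g+c$. If this row has a target $t$, then $f_t=a$ by (U). The row stops if $\la^t=\emptyset$. If not, its successor is the last row of $\la^t$, which has a value greater than $a$, and the same description applies again.

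Consequently every floor $f_j$ with $k<j\leq\tau$ is at least $a$, except possibly at a skipped index. Skipped indices only matter if the chain ends in a row of length $1$ with no target, in some $\la^{k'}$. For such an index, $f_j>f_{k'}\geq g$. This proves (1).

All values along the chain are congruent modulo $c$, which gives the first claim of (2). For the second, take the next column of $\la^k$ if it has the same height. If it is shorter, then $a=g+c$, and we take the first column of $\la^t$.
\end{proof}

By (1), the intervals $[k,\tau]$ of different columns with the same bead are disjoint. So each room contains at most one column of $\ula$, and the exit of that column is the right end of the room. A room with finite right end contains exactly one column. By (2), each room at level $a$ is contained in a single room at level $a-c$. Thus the rooms form a forest.

\subsection{Characters as sums over tableaux}
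A \emph{letter} is a pair $(j,i)$ with $j\in\ZZ$ and $1\leq i\leq n$. We order letters lexicographically and say that $(j,i)$ belongs to sector $j$. Take variables $X_{j,i}=X_{j+\ell,i}$. A \emph{filling} of $\umu$ is a shift-equivariant assignment $T$ of letters to its boxes that is semistandard on each $\mu^k$ and uses only sectors $j\geq k$ there. A box of value $a$ with letter $(j,i)$ has weight $X_{j,i}\,q^{j-\ell a}$, which is invariant under the shift. The weight of $T$ is the product of these weights over the $n$ orbits of boxes.

The element $\mathbf{h}=\sum_i\bigl(\sum_kk\,\eps_{i,k}-\ell u_i\bigr)$ commutes with $W$ and satisfies $[\mathbf{h},x_i]=x_i$. It acts on $\umu\subseteq\Delta(\umu)$ by $\sum_{k=1}^\ell\sum_{b\in\mu^k}(k-\ell a(b))$.

A composition $\nu=(\nu_{j,i})$ of $n$, indexed by the letters with $1\leq j\leq\ell$, divides $\{1,\dots,n\}$ into consecutive blocks. For $V\in\cO$, let $V_{\nu,h}$ be the space of vectors in the generalized $h$-eigenspace of $\mathbf{h}$ that are fixed by the Young subgroup $S_\nu$, and on which $\xi_r$ acts by $\zeta^j$ for $r$ in block $(j,i)$. Put
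\[
\ch V=\sum_{\nu,h}\dim V_{\nu,h}\,X^\nu q^h .
\]
This is the graded Frobenius characteristic of $V$. The characters of the standard modules are linearly independent, as one sees from their lowest terms. So $\ch V$ determines $[V]$.

From $\Delta(\umu)=\CC[x_1,\dots,x_n]\otimes\umu$, we see that $\ch\Delta(\umu)$ is the product of the Schur functions $s_{\mu^k}$ in the variables $q^{j-k}X_{j,i}$ with $j\geq k$, multiplied by $q$ to the lowest eigenvalue of $\mathbf h$. That is, $\ch\Delta(\umu)$ is the sum of the weights of all fillings of $\umu$.

Call a filling of $\ula$ \emph{admissible} if $T(b)\leq T(\gamma(b))$ whenever $\gamma(b)$ is a box, and $T(b)$ lies in a sector before $w_t$ whenever $\gamma(b)=w_t$. Ordering the boxes by letter, and then by value, gives an admissible arrangement. There are no ties, since breaking them would make two boxes of equal value adjacent. The next lemma is a form of the tableau formulas in \cite{Griffeth}, \cite{FGM}.

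\begin{lemma}\label{tableaux}
The character $\ch L(\ula)$ is the sum of the weights of the admissible fillings of $\ula$.
\end{lemma}

\begin{proof}
Fix $\nu$, and consider the labeled arrangements $C$ whose sectors $k_1,\dots,k_n$ are those prescribed by $\nu$. Call $C$ \emph{sorted} if the values $a_i$ increase along each block. Sorted arrangements correspond to admissible fillings whose weight is $X^\nu$ times a power of $q$, and this power records the eigenvalue of $\mathbf h$.

Group the $C$ into classes connected by admissible exchanges within blocks. Each class spans an $S_\nu$-module and contains at most one sorted arrangement. For $s_i\in S_\nu$ and $\delta=a_{i+1}-a_i$, a vector $\sum z_Cv_C$ is fixed by $s_i$ exactly when
\[
z_C=0\quad\text{for }\delta=-c,\qquad z_{s_iC}\sqrt{1+c/\delta}=z_C\sqrt{1-c/\delta}\quad\text{for }|\delta|>c.
\]
So a class carries at most a line of invariants, and carries none if $\delta=-c$ occurs in it. If $\delta=-c$ does not occur, we can sort by adjacent exchanges.

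Conversely, suppose that the class contains a sorted arrangement. Then the values in a block differ pairwise by at least $c$, and those differing by exactly $c$ always stay in increasing order. The product $z_C=\prod\sqrt{1+c/(a_j-a_i)}$, over the pairs $i<j$ in a common block, is then a nonzero solution.
\end{proof}

\subsection{Paths in the forest of rooms}
A \emph{moment} is a gap between consecutive letters. We identify $w_j$ with the moment just before sector $j$.

A \emph{family} consists of one path for each pair $(k,m)\in\ZZ\times\ZZ_{\geq1}$. This path is born at the moment $w_k$ at level $p_k+c(m-1)$, and steps down by $c$ at each of finitely many distinct later letters. At every moment from its birth onward, it occupies the room containing $k$ at its current level. We require the family to be shift-equivariant, with $n$ orbits of steps. A step from level $a$ at the letter $(j,i)$ has weight $X_{j,i}\,q^{j-\ell a}$. Two paths \emph{meet} if they occupy the same room at the same moment.

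A filling gives a family, with one path for each column and one step for each box. The families arising from fillings of $\ell$-partitions are exactly those in which no two paths with the same $k$ meet.

A family is \emph{balanced} if
\begin{itemize}
\item the starting levels of its $n$ orbits of steps agree, as a multiset modulo $1$, with the values of the boxes of $\ula$, and
\item its paths end in distinct rooms, which are exactly the rooms containing columns of $\ula$.
\end{itemize}

For large $m$, the room in which the path $(k,m)$ is born contains the $m$-th column of $\la^k$, and contains no index $j\neq k$ with $p_j\in p_k+c\ZZ$. Only the paths $(k,m')$ with $m'\geq m$ can enter it. In a balanced family none of these paths moves, as the highest one to move would leave its room empty. So all but a fixed finite set of orbits of paths are stationary and meet nothing.

Consequently there are finitely many balanced families of each weight. Each has a sign, namely that of the permutation of $(\ZZ/\ell\ZZ)\times\ZZ_{\geq1}$ sending a path to the column of $\ula$ in its final room.

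\begin{lemma}\label{LGV}
The sum $\sum_{\umu\in\cR(\ula)}\sgn(\umu)\ch\Delta(\umu)$ equals the signed sum of the weights of the balanced families in which no two paths meet.
\end{lemma}

\begin{proof}
Two paths that meet may exchange all their later steps, simultaneously in every period. Since the rooms form a forest, they then exchange all their later rooms. This preserves balancedness and weight.

A path never meets one of its own shifts, because its level weakly decreases with time whereas the shift raises both time and level. So modulo the shift we have finitely many relevant paths in a directed graph without cycles, and an exchange reverses the sign. The Lindstr\"om--Gessel--Viennot involution \cite{GV} now shows that the signed sum over all balanced families equals the sum over those with no meeting.

We may instead apply the involution only to meetings between paths with the same $k$. The surviving balanced families are then the fillings of the $\umu\in\cR(\ula)$, each with sign $\sgn(\umu)$.
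\end{proof}

\begin{proposition}\label{nonmeeting}
The balanced families in which no two paths meet are exactly the admissible fillings of $\ula$. In particular, they have sign $+1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the paths of an admissible filling do not meet.} Suppose that the paths $(k,m)$ and $(j,m')$ meet at level $a$, with $k<j$. Let $g\leq a$ be the bead of the first of these columns. Then $k$ and $j$ also share a room at level $g$, so $g<f_j\leq a$ by Lemma \ref{exits}(1). Thus the first path has yet to make the step given by a box $b$ of value $a$.

If the second path has not moved, then $a\geq p_j$. If it has, its latest step came from a box $y$ of value $a+c$. By Lemma \ref{key}(1) we have $b\prec w_j$ or $b\prec y$, respectively. Either way the step $b$ has already been made, a contradiction.

For the remaining steps, fix any balanced family with no meeting.

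\emph{Step 2: a room with right end $\tau$ is occupied at the moment $w_\tau$ by a path that never moves again.} Suppose that, after $w_\tau$, a path steps out of a room with right end at most $\tau$. That room must be occupied in the end, by a path born no later than $w_\tau$. This path has to step in at the same letter or a later one. It comes from a room one level higher, whose right end is again at most $\tau$.

Repeating the argument gives infinitely many steps made after $w_\tau$ by paths born no later than $w_\tau$. But each of the $n$ orbits of steps contains only finitely many of these. So no path leaves or enters such a room after $w_\tau$, and the claim follows.

\emph{Step 3: each path ends in the room of its own column of $\ula$.} Consider only the paths whose levels lie in a fixed coset $\Lambda$ of $c\ZZ$. Say that a path \emph{exits} at the right end of its final room. Say that it is \emph{active at $j$} if it is born before $w_j$ and exits at $j$ or later.

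By Step 2, the paths active at $j$ occupy rooms containing $j$ at all moments from $w_{j-1}$ to $w_j$. There is one such room at each level, so these paths cannot change their relative order. If $p_j\in\Lambda$, the paths born at $w_j$ occupy all levels from $p_j$ upward, so the paths active at $j$ are below $p_j$ at that moment. It follows that the levels of the active paths increase with the lexicographic order on $(k,m)$.

If $p_j\notin\Lambda$, no path exits at $j$. Let $p_j\in\Lambda$. By Lemma \ref{exits}(2), the levels at which a room ends at $j$ form a set $\Theta_j$ stable under adding $c$. By Step 2, all these rooms are occupied at $w_j$. Hence the path $(j,m)$ exits at $j$ exactly when $p_j+c(m-1)\in\Theta_j$. Likewise, the $i$-th highest path active at $j$ exits at $j$ exactly when $p_j-ci\in\Theta_j$. In both cases the displayed number is its final level.

Starting from the birth of a given path, these rules determine the active paths above it at each successive wall. So they determine whether it exits, and in which room, independently of the family. By Step 1 they apply to the family of an admissible filling of $\ula$, and an initial arrangement provides such a filling. Therefore each path with finite exit ends in the room of its own column.

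The other paths end, in increasing order, at the beads in $\Lambda$ of the columns with exit $\infty$. The same is true for a filling of $\ula$. The two assignments therefore differ by an order-preserving bijection from a subset of $\Lambda$ to itself. If this bijection is not the identity, it moves every element in the same direction. By equivariance, the same happens in each coset contained in $\Lambda+\ZZ$. Then the number of orbits of steps with level in $\Lambda+\ZZ$ differs from the number of orbits of boxes of $\ula$ with value in $\Lambda+\ZZ$. This contradicts balancedness.

\emph{Step 4: admissibility.} By Step 3 the family is a filling of $\ula$. Let $b$ be the last box of a row of $\la^k$ of length $m$ with target $t$. The lowest box of column $m$ lies in a row of the same length, whose target, if it exists, is at least $t$. So the path $(k,m)$ is active at $t$, and is below $p_t$ at the moment $w_t$. If $\gamma(b)=w_t$, then $a(b)\geq p_t$, so the step $b$ is made before $w_t$.

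Otherwise $\gamma(b)$ is a step of the path $(t,1)$, made in some sector $j$. By Step 2 this path is active at $j+1$. So is the path $(k,m)$, because by the rules in Step 3 a path cannot exit before an active path above it. Just after the step $\gamma(b)$, the path $(t,1)$ is at level $a(b)$, so the path $(k,m)$ is below that level. Thus $T(b)\leq T(\gamma(b))$.
\end{proof}

Theorem \ref{Main3} follows from Lemmas \ref{tableaux} and \ref{LGV} and Proposition \ref{nonmeeting}.

\begin{example}\label{mixed}
Let $\ell=2$, $c=\frac12$, $p_1=0$, $p_2=\frac12$ and $\ula=((2,2),\emptyset)$. The first row stops at $2$ and the second row is cyclic. So $L(\ula)$ is unitary, and its support $X(2,1)$ consists of twelve lines in $\CC^4$.

Up to shift, three rooms have more than one element: $\{1,2\}$ at level $\frac12$, and $[1,\infty)$ at each of the levels $0$ and $-\frac12$. Sliding the three beads in these rooms gives
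\begin{align*}
[L(\ula)]={}&[\Delta((2,2),\emptyset)]-[\Delta((1^2),(1^2))]+[\Delta((1),(1^3))]\\
&-[\Delta((2,1^2),\emptyset)]+[\Delta((1^3),(1))]-[\Delta(\emptyset,(1^4))].
\end{align*}
The first line only permutes the beads $-1,-\frac12,\frac12$ between components $1$ and $2$. In the second line, an affine reflection has replaced $-1,-\frac12$ by $0,-\frac32$. The Hilbert series is
\[
\frac{2-9q^2+8q^3-q^6}{(1-q)^4}=\frac{2+6q+3q^2+q^3}{1-q},
\]
and its multiplicity $12$ agrees with the support.
\end{example}

\end{document}
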